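\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FT}{\mathsf{ft}}
\newcommand{\GC}{\mathsf{GC}_2}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\HL}{\mathcal{H}_{\mathrm{Lie}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wheel graph homology classes via the cycle space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the odd wheels are non-zero in graph homology, using one determinant, Cramer's rule and a Fourier series. It follows that Lie graph homology detects these classes. We also show that its truncation at genus one does not, once the wheel has seven or more spokes.
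\end{abstract}
\maketitle

\section{Introduction.}

The wheel $\omega_{2j+1}$ with $2j+1$ spokes is a cycle in Kontsevich's commutative graph complex. That it is not a boundary was first deduced from Willwacher's identification of degree zero graph cohomology with the Grothendieck--Teichm\"uller Lie algebra \cite{WTw}; see \cite[Theorem 2.6]{CGP}.

In \cite{Ward}, Ward set out to obtain the same fact from higher operations on Lie graph homology in genus at most one. There the non-triviality of the wheels (Corollary 1.2) is derived from a technical statement about a Feynman transform (Theorem 1.1).

We prove the non-triviality of every odd wheel using only linear algebra and calculus. The technical statement needs a correction. As written it is false for every $j\geq 3$, and it becomes true for all $j$ when vertices of every genus are allowed. We prove both assertions.

\subsection{The argument: informal version.}

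Each edge of a graph defines a linear form on its cycle space. Contracting an edge leaves the cycle space unchanged and deletes one form from the list. We attach to the list a determinant which has one row for each form and a column of ones, and we integrate it over the projectivized cycle space.

The cocycle condition then says that a determinant with two columns of ones is zero. It holds before integration, so neither Stokes' theorem nor a compactification is needed. The integral converges because the arguments of the linear forms can be used as coordinates. On the wheel, row operations and a Fourier series reduce it to the integral of a positive function.

\subsection{The argument: precise version.}

Let $\GC^\ast$ be the graph complex whose differential contracts edges, and let $\GC$ be its dual.

\begin{theorem}\label{main}
For every $j\geq 1$ there is a cocycle $\sigma_{2j+1}\in\GC$ of genus $2j+1$ and degree $0$ with $\langle\omega_{2j+1},\sigma_{2j+1}\rangle\neq 0$.
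\end{theorem}

\begin{corollary}\label{wheels}
For every $j\geq 1$ we have $[\omega_{2j+1}]\neq 0$ in $H_0(\GC^\ast)$.
\end{corollary}

Let $h_\ast(\Gamma)$ denote Lie graph homology in all genera, with the higher operations given by homotopy transfer \cite{WardMP}, and let $\FT$ be the weak Feynman transform. Up to a shift in degree there are inclusions of complexes $\GC\subset\FT(\Com)\subset\FT(h_\ast(\Gamma))$.

\begin{corollary}\label{lie}
For every $j\geq 1$ there is an $\eta\in\FT(h_\ast(\Gamma))(2j+1,0)$ with $d\eta\in\GC$ and $\langle\omega_{2j+1},d\eta\rangle\neq 0$.
\end{corollary}

Theorem 1.1 of \cite{Ward} asserts that such an element exists for the truncation $\HL$ of Lie graph homology to genus at most one, at least in the quotient $\bar{\FT}$ by graphs with a loop at a trivalent vertex of genus $0$. We do not prove that statement, because it fails. Write $\bar\eta$ for the image of $\eta$ in this quotient and $\pi\colon\bar{\FT}(\Com)\to\GC$ for the projection.

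\begin{proposition}\label{false}
Let $j\geq 3$. If $\eta\in\FT(\HL)(2j+1,0)$ satisfies $d\bar\eta\in\bar{\FT}(\Com)$, then $\langle\omega_{2j+1},\pi(d\bar\eta)\rangle=0$.
\end{proposition}

Several analytic proofs of Corollary \ref{wheels} are known. Rossi and Willwacher \cite{RW} use configuration space integrals and a Stokes formula for singular forms. Brown and Schnetz \cite{BS} evaluate Brown's canonical forms \cite{Brown} on the wheel. Closest to ours are two recent arguments based on Goncharov's Grassmannian polylogarithm \cite{Gon}. Patzt and Willwacher \cite{PaW} apply Goncharov's cocycle to the cycle--edge matrix of a graph. Rojas \cite{Rojas} recognizes the wheel as one of Goncharov's special configurations, on which that function is Levin's polylogarithm.

We claim no novelty for the cocycle. Its integrand is a variant of Goncharov's, and Equation \ref{pointwise} below is his first functional equation in this setting. Up to a constant, the integral is Portner's matrix form of the Rossi--Willwacher integral \cite{Portner}, taken for the cycle--edge matrix. The simplification is that the theory behind these works is not needed. Convergence, which Goncharov obtains by resolution of singularities, follows here from Cramer's rule (Lemma \ref{converges}). Non-vanishing, otherwise read off from an exact evaluation, follows from positivity (Lemma \ref{notzero}). The injectivity of the argument map used in the first lemma was observed for generic linear spaces by Nisse and Passare \cite{NP}. Expanding in Fourier modes, as in the second, is a standard way to treat wheel integrals.

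Section 2 fixes notation and Section 3 constructs the cocycle. Section 4 evaluates it on the wheel and proves Theorem \ref{main} and its corollaries. Section 5 proves Proposition \ref{false}; nothing before it depends on it.

\subsection{Conventions}
Chain complexes are over $\Q$. We fix $j\geq 1$ and put $n=2j+1$. We write $\ii=\sqrt{-1}$. Statements of \cite{Ward} are cited from the arXiv version.

\section{Background.}

\subsection{Graphs}
The complex $\GC^\ast$ is spanned by connected graphs without loops, with all vertices at least trivalent, and with an ordering $e_0,e_1,\dots$ of the edges. Isomorphic graphs are identified, and reordering the edges multiplies a graph by the sign of the permutation. In particular a graph with parallel edges is zero. On any other graph the differential is
\[
\partial\gamma=\sum_k(-1)^k\,\gamma/e_k .
\]
The genus $g$ of a graph is its first Betti number, and its degree is the number of edges minus $2g$.

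\subsection{The cycle space}
For an edge $e$ of $\gamma$, let $p_e\colon H_1(\gamma;\C)\to\C$ send a cycle to its coefficient on $e$. This linear form is well defined up to sign, and it is zero exactly when $e$ is a bridge. Contracting $e$ induces an isomorphism $H_1(\gamma;\C)\cong H_1(\gamma/e;\C)$ which preserves the forms of all other edges.

\subsection{Wheel graphs}\label{wheelsec}
The wheel $\omega_n$ consists of an $n$-gon, the rim, and a hub joined by a spoke to each vertex of the rim. It has genus $n$ and $2n$ edges. Every edge lies in a triangle, so every contraction has parallel edges and $\partial\omega_n=0$.

The forms $z_1,\dots,z_n$ of the cyclically directed rim edges are coordinates on $H_1(\omega_n;\C)$. The forms of the spokes are $z_k-z_{k+1}$, with indices taken modulo $n$.

\section{An integral over the cycle space.}

\subsection{The form $\Omega$}
Let $H$ be a complex vector space of dimension $n$, so that $\mathbb{P}H$ is an oriented manifold of real dimension $2n-2$. Let $p_0,\dots,p_{2n-1}$ and $q$ be non-zero linear forms on $H$. Away from their zeros, and in local real coordinates $\xi_1,\dots,\xi_{2n-2}$, define
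\begin{equation}\label{Omega}
\Omega(p_0,\dots,p_{2n-1})=\det\Big(\,1,\ \ \log|p_k/q|,\ \ \nabla_\xi\arg(p_k/q)\,\Big)_{0\leq k<2n}\ d\xi_1\wedge\dots\wedge d\xi_{2n-2}.
\end{equation}
Here we display the $k$th row of a $2n\times 2n$ matrix.

By the chain rule, $\Omega$ does not depend on the coordinates. It does not depend on $q$, since changing $q$ adds multiples of the first column to the others. It is alternating in the $p_k$, and it is unchanged when $p_k$ is replaced by $-p_k$. Taking $q=p_0$ and $f_k=p_k/p_0$ gives
\begin{equation}\label{expanded}
\Omega(p_0,\dots,p_{2n-1})=\sum_{k=1}^{2n-1}(-1)^{k-1}\log|f_k|\bigwedge_{l\neq 0,k}d\arg f_l .
\end{equation}
For $2n+1$ non-zero linear forms we have
\begin{equation}\label{pointwise}
\sum_{k=0}^{2n}(-1)^k\,\Omega(p_0,\dots,\widehat{p_k},\dots,p_{2n})=0,
\end{equation}
because the left side is the Laplace expansion of a determinant with two columns of ones.

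\begin{lemma}\label{converges}
The form $\Omega(p_0,\dots,p_{2n-1})$ is absolutely integrable on $\mathbb{P}H$.
\end{lemma}

\begin{proof}
Work in the chart $p_0=1$, a copy of $\C^{n-1}=\R^{2n-2}$. Each term of Equation \ref{expanded} has the shape $\log|f|\,d\arg g_1\wedge\dots\wedge d\arg g_{2n-2}$ with $f$ and the $g_l$ affine functions. It suffices to integrate over the open set $U$ where these functions are non-zero and the $d\arg g_l$ are linearly independent. We may assume that $U$ is not empty.

Let $z\in U$ and put $\theta_l=\arg g_l(z)$. Then $w=z$ solves the square system of real linear equations
\[
\operatorname{Im}\big(e^{-\ii\theta_l}g_l(w)\big)=0,\qquad 1\leq l\leq 2n-2 .
\]
The linear part of the $l$th equation is $|g_l(z)|\,(d\arg g_l)_z$, so the system is invertible. Hence $z\mapsto\theta$ is a diffeomorphism from $U$ onto an open subset of the torus $T=(\R/2\pi\mathbb{Z})^{2n-2}$. By Cramer's rule, $f(z)=P(\theta)/Q(\theta)$ for two fixed non-zero trigonometric polynomials $P$ and $Q$. The absolute integral of our term is therefore at most
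\[
\int_T\big|\log|P|\big|\,d\theta+\int_T\big|\log|Q|\big|\,d\theta .
\]
These integrals are finite, by the usual argument for Mahler measures. Indeed $\log|P|$ is bounded above. By Jensen's formula its mean is at least that of $\log|P'|$, where $P'$ is the leading coefficient of $P$ in the last variable. By induction on the number of variables, this mean is not $-\infty$.
\end{proof}

\subsection{The cocycle $\phi$}

\begin{definition}
Let $\gamma$ be a graph of genus $n$ with edges $e_0,\dots,e_{2n-1}$. If $\gamma$ has a bridge, put $\phi(\gamma)=0$. Otherwise put
\[
\phi(\gamma)=\int_{\mathbb{P}H_1(\gamma;\C)}\Omega(p_{e_0},\dots,p_{e_{2n-1}})\in\R .
\]
\end{definition}

This number is invariant under isomorphisms and alternating in the edges. So $\phi$ is a $\Q$-linear function on the part of $\GC^\ast$ of genus $n$ and degree $0$.

\begin{lemma}\label{cocycle}
If $\gamma$ has genus $n$ and $2n+1$ edges, then $\phi(\partial\gamma)=0$.
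\end{lemma}

\begin{proof}
If $\gamma$ has no bridge, integrate Equation \ref{pointwise} over $\mathbb{P}H_1(\gamma;\C)$.

Suppose $e$ is a bridge. Every contraction other than $\gamma/e$ still has a bridge, so it is enough to show that $\phi(\gamma/e)=0$ when $\gamma/e$ has none. Both sides of $e$ contain cycles. Thus $H_1(\gamma;\C)=H'\oplus H''$ with both summands non-zero, and each edge form factors through one of them. Scaling $H'$ by positive reals defines a flow on $\mathbb{P}H_1(\gamma;\C)$ which preserves every $\arg f_l$ and moves almost every point. Hence every wedge product in Equation \ref{expanded} vanishes.
\end{proof}

\section{Proof of the main results.}

\subsection{The value on the wheel}

\begin{lemma}\label{notzero}
For $y\in\R^{n-1}$ put $y_n=-(y_1+\dots+y_{n-1})$ and $\|y\|=|y_1|+\dots+|y_n|$. Then
\[
\phi(\omega_n)=\pm\,\pi^{n-1}\int_{\R^{n-1}}\ \sum_{m\geq 1}\Big(\frac nm+\|y\|\Big)e^{-m\|y\|}\,dy .
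\]
In particular $\phi(\omega_n)\neq 0$.
\end{lemma}

\begin{proof}
With the notation of Subsection \ref{wheelsec}, write
\[
t_k=z_{k+1}/z_k=e^{y_k+\ii\theta_k},\qquad 1\leq k\leq n .
\]
Then $\sum y_k=0$ and $\sum\theta_k=0$ modulo $2\pi$. We use the $y_k$ and $\theta_k$ with $k<n$ as coordinates.

In Equation \ref{Omega}, subtract the row of $z_k$ from the row of $z_k-z_{k+1}$ for each $k$. Then subtract the row of $z_k$ from the row of $z_{k+1}$ for $k=n-1,\dots,1$. Only the row of $z_1$ still begins with $1$. Up to sign, what remains is the determinant with rows $(\log|f|,\,d\arg f)$ for
\[
f=t_1,\dots,t_{n-1},\ 1-t_1,\dots,1-t_n .
\]

Let $A(y,\theta)=\log|1-e^{y+\ii\theta}|$, and set $C=A-yA_y$ and $S=A_\theta$. Write $C_k$ and $S_k$ for their values at $(y_k,\theta_k)$. The row of $t_k$ is $(y_k,\,d\theta_k)$. By the Cauchy--Riemann equations the row of $1-t_k$ is $(A,\ A_y\,d\theta_k-A_\theta\,dy_k)$, evaluated at $(y_k,\theta_k)$. Subtracting $A_y$ times the former from the latter leaves $(C_k,\,-S_k\,dy_k)$. This is also allowed for $k=n$, since $(y_n,d\theta_n)$ is minus the sum of the rows of $t_1,\dots,t_{n-1}$.

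The $d\theta_k$ now occur only in the rows of the $t_k$. Since $\sum dy_l=0$, the form $(-1)^k\bigwedge_{l\neq k}dy_l$ does not depend on $k$. Expanding along the first column therefore gives
\begin{equation}\label{wheelform}
\Omega=\pm\sum_{k=1}^nC_k\prod_{l\neq k}S_l\ \,dy\,d\theta .
\end{equation}

For $y\neq 0$ we have $A=\max(y,0)-\sum_{m\geq 1}\frac1m e^{-m|y|}\cos m\theta$, and so
\[
C=-\sum_{m\geq 1}\Big(\frac1m+|y|\Big)e^{-m|y|}\cos m\theta,\qquad S=\sum_{m\geq 1}e^{-m|y|}\sin m\theta .
\]
Fix $y_1,\dots,y_n$, all non-zero. These series converge uniformly in $\theta$, so we may integrate Equation \ref{wheelform} over the angles term by term. On the torus $\sum\theta_l=0$, the character $e^{\ii\sum m_l\theta_l}$ has integral zero unless all the $m_l$ are equal. So only terms with the same $m$ in every factor survive. Because $n=2j+1$ is odd, these have
\[
\int\cos m\theta_k\prod_{l\neq k}\sin m\theta_l\ d\theta=\frac{(2\pi)^{n-1}}{2}\Big((2\ii)^{1-n}+(-2\ii)^{1-n}\Big)=(-1)^j\pi^{n-1}.
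\]
Summing over $k$ and $m$ gives the stated integrand. Fubini's theorem applies by Lemma \ref{converges}.
\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{notzero} there is a $\Q$-linear map $\lambda\colon\R\to\Q$ with $\lambda(\phi(\omega_n))\neq 0$. By Lemma \ref{cocycle}, $\sigma_n=\lambda\circ\phi$ is a cocycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wheels}]
The wheel is a cycle. The cocycle $\sigma_n$ vanishes on boundaries and does not vanish on the wheel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
We use one general fact, a form of Koszul duality which does not involve wheels: the complex $\FT(h_\ast(\Gamma))(g,0)$ has no homology for $g>0$ (\cite{WardMP}; see \cite[Corollary 2.5]{WardGRT}). The cocycle $\sigma_n$ lies in a subcomplex of it, so $\sigma_n=d\eta$ for some $\eta$.
\end{proof}

\section{The truncation at genus one.}

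This section proves Proposition \ref{false} by writing down primitives. The notation of marked flags and the substitution $h\mapsto h-a$ used below are adapted from \cite{PW,TW}.

\subsection{The complex}
The dual of $\FT(\HL)(n,0)$ is spanned by connected graphs with anticommuting edges and two kinds of vertices. \emph{Plain} vertices have genus $0$ and valence at least $3$. \emph{Special} vertices have genus $1$. The first Betti number plus the number of special vertices is $n$.

A special vertex with set of flags $X$ is labeled by a homology class of the group $\Gamma_{1,X}\cong\mathbb{Z}^{|X|-1}\rtimes\mathbb{Z}/2$. By \cite[Proposition 2.7]{CHKV} this homology vanishes in odd degrees, and
\[
H_m(\Gamma_{1,X})=\Lambda^m\Big(\Q^X\big/\textstyle\sum_{f\in X}f\Big)\qquad\text{for $m$ even}.
\]
The vector $f$ corresponds to dragging the leg $f$ once around the circle. Grafting a corolla onto that leg therefore replaces $f$ by the sum of the new legs.

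The differential of \cite[Sections 2.3 and 3.2]{Ward} is $\partial=\partial_1+\mu_2+\mu_4+\cdots$. In each term the edges to be contracted are first moved to the front.
\begin{itemize}
\item The map $\partial_1$ contracts one edge. If the edge joins a plain vertex $v$ to a special vertex, its flag is replaced in the label by the sum of the other flags of $v$. If both ends are special, the result is zero. Loops at plain vertices will not occur below.
\item The map $\mu_m$ contracts a polygon on plain vertices $v_0,\dots,v_m$, with its edges in cyclic order, to a special vertex labeled $c_m\,\tau_1\wedge\dots\wedge\tau_m$. Here $\tau_i$ is the sum of the flags of $v_i$ not on the polygon, and $c_m\neq 0$ is a constant fixed by a choice of generator. For trivalent $v_i$ this is the definition in \cite{Ward}, and the general case is obtained from it by grafting corollas.
\end{itemize}

Let $\K$ be the span of the graphs with at least one special vertex and no loop at a plain vertex. If $d\bar\eta\in\bar{\FT}(\Com)$, then $\eta$ vanishes on $\partial\K$. Moreover $\langle\omega_n,\pi(d\bar\eta)\rangle=\pm\eta(\partial\omega_n)$. So it suffices to show that
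\begin{equation}\label{goal}
\partial\omega_n\in\partial\K\qquad\text{for } n\geq 7 .
\end{equation}

We write a graph as a product of anticommuting edges $[uv]=[vu]$, and extend this symbol bilinearly. Special vertices are called $a$ and $b$. If $a$ is labeled by a wedge of $m$ flags, we call these flags \emph{marks} and write them as $a_1,\dots,a_m$; its other flags are written $a$. The same goes for $b$. Exchanging two marks of one vertex changes the sign, so a loop with two marks is zero.

In this notation, contracting $[va]$ substitutes $a$ for $v$. Contracting $[va_i]$ substitutes $a+a_i$ for $v$ and keeps the terms linear in $a_i$. The map $\partial_1$ obeys the Leibniz rule for factors with no plain vertex in common.

\subsection{Planar trees}
For a word of length at least $3$, define recursively
\[
[y_0y_1\cdots y_k]=\sum_{y_1\cdots y_k=w'w''}[y_0v]\,[vw']\,[vw''],
\]
where $v$ is a new plain vertex and $w',w''$ are non-empty. This is the sum of the planar trivalent trees with leaves $y_0,\dots,y_k$ in cyclic order. Seen from any of its vertices, such a tree is the product of three odd branches in cyclic order. Hence $[w]$ is odd and depends only on the cyclic word $w$.

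If $x$ is a linear combination of vertices, then $[vx][vx]=0$. It follows that
\begin{equation}\label{caterpillar}
[yx^p]=0\quad(p\geq 2),\qquad [yx^py'x^q]=(-1)^q\binom{p+q}{q}[yx^{p+q}y'],
\end{equation}
and that $[yx^ry']=[yv_1][v_1x][v_1v_2][v_2x]\cdots[v_rx][v_ry']$ is a single tree.

From now on $x=b-a$, where $b$ is a second special vertex, a plain vertex outside the trees, or $0$. Let $w$ be a cyclic word in $x$ and at least two marks. A \emph{gap} of $w$ is the possibly empty run of letters $x$ between consecutive marks.

\begin{lemma}\label{cuts}
We have $\partial_1[w]=\sum[u][u']$. The sum is over all ways to enlarge one gap by one letter $x$ and cut the resulting cyclic word into arcs $u,u'$ of length at least $2$, subject to the following rule: the cut at which $u$ begins lies in the enlarged gap, possibly at an end of it, and is not next to a mark $a_i$.
\end{lemma}

\begin{proof}
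Contractions of inner edges cancel in pairs, since a four-valent vertex has two planar expansions and they occur with opposite signs. Contracting the edge at a leaf $y$ gives $\sum[y'w'][w''y'']$. This sum is over the decompositions $w=yw'w''$ with $w',w''$ non-empty and over the terms $y'\otimes y''$ of $\Delta y$, where
\[
\Delta x=b\otimes b-a\otimes a,\qquad\Delta a_i=a_i\otimes a+a\otimes a_i,\qquad\Delta b_i=b_i\otimes b+b\otimes b_i .
\]
We may subtract $y\otimes a+a\otimes y$ from every $\Delta y$. Indeed, each way of cutting $w$ into an arc $u$ of length at least $2$ and a non-empty arc $u'$ accounts for two of the subtracted terms, namely $[u][u'a]$ and $[au'][u]$, and these cancel. After the subtraction the three tensors become $x\otimes x$, $0$ and $b_i\otimes x+x\otimes b_i$. This is the stated rule.
\end{proof}

For $b$ special, put $\langle s,t\rangle=[a_1x^sb_1][b_2x^ta_2]$ and
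\[
Z_k=\sum_{s+t=k}\langle s,t\rangle,\qquad\Xi_k=\sum_{p+q=k-1}(-1)^q[a_1b_1x^pa_2b_2x^q].
\]

\begin{lemma}\label{identities} The following identities hold.
\begin{enumerate}
\item $\partial_1[a_1xa_2]=-[a_1x][a_2x]$, and $\partial_1[a_1x^ra_2]=0$ for $r\geq 2$.
\item $\partial_1Z_k=0$.
\item $\partial_1\Xi_k=(k-1)Z_k$ for odd $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{cuts}. By Equation \ref{caterpillar}, an arc with at most one mark contributes only if it has length $2$.

(1) A term which separates the two marks survives only for $r=1$, and is then $[xa_2][a_1x]$. Every other term is a product of $[xx]$ and $[a_1x^{r-1}a_2]$, and each of the two orders occurs $r-1$ times.

For (2) and (3), consider any word $w$ in which the marks of $a$ and of $b$ alternate. A term in which one arc contains a single mark $y$ is a product of $[xy]$ with the tree of the word obtained from $w$ by deleting $y$. For $y=a_i$ each order occurs once. For $y=b_i$ each order occurs once for every non-empty gap next to $y$. So these terms cancel.

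Now take the terms in which one arc is $xx$. For a gap of length $p\geq 1$ running from a mark of $b$ to a mark of $a$, this arc comes first $p$ times and second $p-1$ times. The net result is $[xx][w^-]$, where $w^-$ is $w$ with that gap shortened by one. A gap running from $a$ to $b$ gives $-[xx][w^-]$ in the same way.

(2) We have just shown that $\partial_1[a_1x^sb_1]=-[xx][a_1x^{s-1}b_1]$ and $\partial_1[b_2x^ta_2]=[xx][b_2x^{t-1}a_2]$, where a term with a negative exponent is zero. Hence $\partial_1Z_k=-[xx]Z_{k-1}+[xx]Z_{k-1}=0$.

(3) The terms containing $[xx]$ cancel in the alternating sum, so only terms with two marks in each arc remain. Exchanging both pairs of marks shows two things. First, $\langle s,t\rangle=\langle t,s\rangle$ for $s+t=k$, by Equation \ref{caterpillar}. Second, $\partial_1\Xi_k$ is twice the sum of those remaining terms whose enlarged gap is next to $a_1$.

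Enlarging the gap after $a_1$ gives the terms
\[
(-1)^q[b_1x^pa_2][b_2x^qa_1x]=(q+1)\langle q+1,p\rangle .
\]
Their sum is $\frac k2Z_k$. Enlarging the gap before $a_1$ gives the terms
\[
(-1)^{q'+q''-1}[x^{q'}a_1b_1x^{s-q'}][x^{t-q''}a_2b_2x^{q''}]=(-1)^{s+q'+q''-1}\langle s,t\rangle ,
\]
where $s+t=k$, $1\leq q'\leq s$ and $0\leq q''\leq t$. The total coefficient of $\langle s,t\rangle$ is $-1$ for odd $s$ and $0$ for even $s$, so their sum is $-\frac12Z_k$.
\end{proof}

Applying (1) with $b=0$, and again with the roles of $a$ and $b$ exchanged, gives
\begin{equation}\label{tripod}
\partial_1[a_iaa_l]=[a_ia][a_la],\qquad\partial_1[b_ixb_l]=[b_ix][b_lx].
\end{equation}
It also shows that $F_r=[a_1a^ra_2]$ satisfies $\partial_1F_r=0$ for $r\geq 2$.

\subsection{Proof of Proposition \ref{false}}
Let $n\geq 7$. Since $\partial_1\omega_n=0$, Equation \ref{goal} follows if $\mu_m\omega_n\in\partial\K$ for every even $m$ with $2\leq m\leq n-1$. Every polygon in $\omega_n$ other than the rim consists of the hub and a run of consecutive rim vertices. So for $m\leq n-3$, the element $\mu_m\omega_n$ is a multiple of $[a_3a]\cdots[a_ma]\,F_{n-m}$. Note that $\partial=\partial_1$ on a graph with no polygon of plain vertices.

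\medskip
{\bf Case} $4\leq m\leq n-3$. By Equation \ref{tripod}, replacing the factor $[a_3a][a_4a]$ by $[a_3aa_4]$ gives a primitive in $\K$.

\medskip
{\bf Case} $m=2$. Let $r=n-2$; we show that $F_r\in\partial\K$. Take a new plain vertex $h$ and expand
\[
[ha]\,[a_1(h-a)^ra_2]=P_1+P_2+P,
\]
according as $h$ has valence $1$, $2$, or at least $3$. Then $P\in\K$. Apply the formula for $\partial_1$ to both sides, allowing low valence for the moment. The left side gives zero: contracting $[ha]$ turns $h-a$ into $0$, and the other contractions cancel by Lemma \ref{identities}(1).

On the right side, keep only the graphs whose plain vertices all have valence at least $3$. These include all of $\partial_1P$. From $P_1=-[ha]F_r$ we keep $-F_r$. From $P_2$ we keep the contractions of the two edges at $h$, which cancel. Hence $\partial_1P=F_r$, and it remains to show that $\mu_lP\in\partial\K$ for every even $l\geq 2$.

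A polygon of $l+1$ plain vertices in $P$ consists of $h$ and a run $v_{s+1},\dots,v_{s+l}$. The parts of the tree on either side of the run are odd, so the sign of the contraction does not depend on $s$. Calling the new special vertex $b$, we find that $\mu_lP$ is a multiple of
\[
[ba]\,[b_3x]\cdots[b_lx]\,Z_{r-l}.
\]
For $l\geq 4$, replacing $[b_3x][b_4x]$ by $[b_3xb_4]$ gives a primitive up to sign, by Equation \ref{tripod} and Lemma \ref{identities}(2). For $l=2$, Lemma \ref{identities}(3) gives
\[
\partial\big([ba]\,\Xi_{r-2}\big)=-(n-5)\,[ba]\,Z_{r-2},
\]
and $n-5\neq 0$.

\medskip
{\bf Case} $m=n-1$. For $3\leq k\leq n$, consider the graph with one plain vertex joined by $k$ edges to a special vertex with $n-k$ loops. Let $M_k$ be the span of its labelings of degree $n-1$. Then $\mu_{n-1}\omega_n\in M_3+M_n$.

This graph has $n$ edges and $n-1$ marks, so a non-zero labeling leaves exactly one edge unmarked. Thus $M_k$ is spanned by an element $N_k$ in which that edge is not a loop and, if $k<n$, an element $N_k'$ in which it is a loop. Leave one edge of each kind unmarked and wedge the label with the sum of all flags, which is zero. This gives $N_k'=\pm2N_k$, so $N_k$ spans $M_k$. We now proceed in three steps.

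First let $k\leq n-3$. Then $N_k'$ has at least two marked loops. Replace two of them by a tree $[a_iaa_l]$. The boundary of the result is $\pm N_k'$ by Equation \ref{tripod}, because contracting an edge at the original plain vertex creates a loop with two marks. So $M_k\subset\partial\K$. As $n\geq 7$, this covers $M_3$ and $M_4$.

Next take the product of $[a_1aa_2]$ with a plain vertex joined to $a$ by $n-2$ edges, all but one of them marked. Its boundary lies in $\pm N_{n-2}+M_3$. So $M_{n-2}\subset\partial\K$.

Finally take two adjacent plain vertices, joined to $a$ by $3$ and $n-3$ edges, with all but one of these $n$ edges marked. The boundary lies in $\pm N_n+M_{n-2}+M_4$. So $M_n\subset\partial\K$. This proves Equation \ref{goal}. \qed

\begin{remark}
The element $\beta_{2j+1}$ of \cite{Ward} spans $M_3$. For $j\geq 3$ the first of the three steps exhibits it as a $\partial_1$-boundary, contrary to \cite[Proposition 4.7]{Ward}. The proof given there discards an expansion of the special vertex when its symmetries are incompatible with those of the label of $\beta_{2j+1}$. This shows that the composite is not a non-zero multiple of that label. It can still have a non-zero component along it, and that component is what survives in the coinvariants.
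\end{remark}

\end{document}
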